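\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage,times}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sub}{\textsc{Sub}}
\DeclareMathOperator*{\E}{E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}
\newcommand{\Div}[2]{\mathrm{D}\left(#1 \,\middle\|\, #2\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{On the Distributed Round Complexity of Testing Subgraph-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study property testing in the CONGEST model, where a network with $n$ vertices and $m$ edges must decide whether it has no copy of a fixed graph $H$ or is $\eps$-far from having none. We show that $K_5$-freeness can be tested in $\poly(1/\eps)$ rounds, independently of the size of the network. This question has been open since 2016, and the best previous bound was $O(m^{1/6})$ for constant $\eps$. We also improve the exponent for every larger clique; for $K_6$ it drops from $1/4$ to any constant above $1/25$.

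The testers come from a general simulation: in a constant number of rounds, a network with many disjoint copies of $H$ can either find one, or turn part of itself into a parallel machine that holds many of them. The simulation also explains why no lower bounds are known. For any connected $H$ and constant $\eps$, even an $\omega(1)$ lower bound would imply that an explicit function needs constant-depth threshold circuits with polynomially superlinear wire count. In the broadcast variant of the model this obstacle disappears, and we prove a polynomial lower bound using communication complexity.
\end{abstract}

\section{Introduction}

A property tester has to tell objects that have a property from objects that are far from having it. In \emph{distributed} property testing~\cite{CFSV} the object is a communication network, and the test is carried out by its own vertices. In the CONGEST model each edge carries $O(\log n)$ bits per round, and we count the rounds.

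Subgraph-freeness is the natural test case for this model. A copy of a fixed connected graph $H$ lies within a ball of constant radius, so bandwidth is the only obstacle to finding it. It is a real obstacle when an exact answer is required: deciding whether there is a triangle takes $\Omega(\log\log n)$ rounds~\cite{AS}, and longer cycles take polynomially many~\cite{DKO}. Does the obstacle survive when the network is promised to be either $H$-free or far from it? Which $H$ can be tested in a number of rounds that depends only on the distance $\eps$? If some cannot, how could this be proved?

The $5$-clique is where progress on these questions stopped. Fraigniaud, Rapaport, Salo and Todinca~\cite{FRST} gave constant-round testers for all connected graphs on four vertices, and showed that two natural families of algorithms fail for $C_5$ and $K_5$. A year later, every connected graph on five vertices other than $K_5$ had a constant-round tester~\cite{FGoO,Three}. For $K_5$ the best upper bound was polynomial, and no lower bound growing with $n$ was known for any connected $H$. The search for such lower bounds was a main motivation for Fischer, Gershtein and Oshman~\cite{FGeO}, who initiated the study of property testing in multiparty communication complexity as a step toward them.

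In this work we settle the case of $K_5$: a constant number of rounds is enough. We then examine the route proposed in~\cite{FGeO}. For every connected $H$, any super-constant lower bound in CONGEST would require a new lower bound for threshold circuits. If vertices can only broadcast, however, communication complexity does yield polynomial lower bounds.

\subsection{Related Work}

Censor-Hillel, Fischer, Schwartzman and Vasudev~\cite{CFSV} tested triangle-freeness in $O(1/\eps^2)$ rounds. The most general constant-round result we know gives $O(1/\eps)$ rounds when $H$ has an edge whose endpoints meet all of its cycles~\cite{FGoO,Three}. For cliques, Fischer, Gonen and Oshman~\cite{FGoO} test $K_s$-freeness in
$O(\eps^{-1/2-1/(s-2)}m^{1/2-1/(s-2)})$ rounds, and in $O(1)$ rounds if the maximum degree is $O((\eps m)^{1/(s-2)})$. They also show that some dependence on $\eps$ is necessary. See~\cite{Survey} for a survey. The known lower bounds that grow with $n$ concern non-local properties, such as bipartiteness~\cite{CFSV} and minor-closed properties~\cite{CL}.

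\paragraph{Routing and parallel simulation.}
Ghaffari, Kuhn and Su~\cite{GKS} and Ghaffari and Li~\cite{GL} showed how to route messages and simulate parallel algorithms in a rapidly mixing network. The cost in~\cite{GL} is $2^{O(\sqrt{\log n})}$ times the mixing time. Together with expander decompositions, such routing has been used for testing minor-closed properties~\cite{CS}. Our algorithm has the same outline, but the known implementations of both steps take a growing number of rounds, so we replace both.

\paragraph{Circuit barriers.}
Drucker, Kuhn and Oshman~\cite{DKO} showed that lower bounds in the congested clique imply circuit lower bounds. Eden, Fiat, Fischer, Kuhn and Oshman~\cite{EFFKO} showed the same for \emph{polynomial} lower bounds on triangle detection in CONGEST. Our barrier applies to every super-constant bound. This is a feature of testing, since for exact detection super-constant bounds are known~\cite{AS,DKO}.

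\subsection{Our Contributions}

\paragraph{Basic building blocks.}
A tester can discard all but a polynomially small fraction of the edges and still keep a copy of $H$. It can therefore afford to lose a factor $n^{\eta}$ in bandwidth, for a small constant $\eta$. We give two tools that accept this loss and in return run in $O(1)$ rounds.

The first finds a set of vertices that is rich in copies of $H$, and in which a random walk of constant length moves between \emph{every} two vertices with probability not much below uniform (Lemma~\ref{lem:cluster}). The proof combines the entropy increments of random walks, as used in~\cite{BDKY}, with dependent random choice~\cite{FS}. The trade of a factor $n^\eta$ for constant-length walks is in the spirit of~\cite{ABS}.

The second builds a routing network on such a set (Lemma~\ref{lem:routing}). It repeatedly joins pairs of paths whose far ends have names that agree in one more digit. This resembles the elimination step of Blum, Kalai and Wasserman~\cite{BKW}. Joining paths does not increase congestion, which is why the running time stays constant.

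\paragraph{Upper bounds on testing clique-freeness.}
We test $K_5$-freeness with one-sided error in $\poly(1/\eps)$ rounds (Theorem~\ref{thm:cliques}). With~\cite{FGoO,Three}, this shows that every connected graph on at most five vertices has a constant-round tester. For $s\ge6$ we lower the exponent of $m$ from $\frac12-\frac1{s-2}$ to any constant above $\frac12-\frac{5s-7}{2(s-1)^2}$. The degree of the polynomial in $1/\eps$ is a very large constant, which we have not tried to optimize.

\paragraph{Lower bounds.}
Suppose that $H$-freeness has no $O(1)$-round tester, for some constant $\eps$ and some connected $H$ with $\ell$ edges. We show that detecting $H$ in a list of $r$ edges then has no constant-depth circuits with $O(r^{1+1/\ell})$ wires, even with arbitrary symmetric gates (Theorem~\ref{thm:barrier}). In the broadcast model we give, for every $\eta>0$, a fixed $H$ for which testing takes $\Omega(n^{1/12-\eta})$ rounds (Theorem~\ref{thm:broadcast}). This is a reduction from the collision problem of G\"o\"os and Jain~\cite{GJ}.

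\section{Preliminaries}

\paragraph{The CONGEST model.}
The network is a connected simple graph $G=(V,E)$ with $n$ vertices and $m$ edges. A \emph{word} is a string of $O(\log n)$ bits. Each vertex has a unique one-word identifier, knows $n$ and $\eps$, and has private randomness and unlimited local computation. In each round it may send one word to each neighbor. In the \emph{broadcast} variant it must send the same word to all neighbors.

\paragraph{Distributed property testing.}
Throughout, $H$ is a fixed connected graph with $h\ge2$ vertices and $\ell$ edges. Copies of $H$ need not be induced. The network is \emph{$\eps$-far} from $H$-free if at least $\eps m$ edges must be removed to destroy all copies. A tester must make all vertices accept when $G$ is $H$-free, and make some vertex reject when $G$ is $\eps$-far, each with probability at least $2/3$. Its error is \emph{one-sided} if it never rejects an $H$-free network.

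A \emph{packing} is a family of edge-disjoint copies of $H$. In an $\eps$-far network, every maximal packing has at least $\eps m/\ell$ members.

\paragraph{Conventions.}
Hidden constants may depend on $H$ and on constant parameters such as $\alpha,\gamma,\eta$, but not on $n$ or $\eps$. We write $\poly(1/\eps)$ for $O(\eps^{-O(1)})$. Every vertex can learn all of $G$ in $O(n^2)$ rounds. In the upper bounds we may therefore assume that
\begin{equation}\label{eq:eps}
n \text{ is sufficiently large, and } \eps\ge n^{-c_0} \text{ for a sufficiently small constant } c_0>0 .
\end{equation}
``With high probability'' (w.h.p.) means with probability $1-O(n^{-10})$. Besides Chernoff bounds, we use the fact that a sum of independent indicators with mean $\mu$ is at least $j$ with probability at most $\mu^j$. In particular, polynomially many such sums with $\mu\le n^{-\Omega(1)}$ are w.h.p.\ all $O(1)$.

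\paragraph{Information theory.}
The KL divergence is $\Div{\mu}{\nu}=\E_{z\sim\mu}\ln(\mu(z)/\nu(z))\ge0$. We need two facts. First,
\begin{equation}\label{eq:abs}
\E_{z\sim\mu}\left|\ln\frac{\mu(z)}{\nu(z)}\right|\le \Div{\mu}{\nu}+2,
\end{equation}
because the negative part of the logarithm has expectation at most $\E_{z\sim\mu}[\nu(z)/\mu(z)]\le1$. Second, for distributions $\mu,\mu',\nu$ and a transition matrix $\Phi$,
\begin{equation}\label{eq:chain}
\Div{\mu'}{\nu\Phi}\le \Div{\mu}{\nu}+\E_{z\sim\mu}\Div{\mu'}{\Phi(z,\cdot)} .
\end{equation}
Indeed, the right side is the divergence between the joint distributions $\mu(z)\mu'(z')$ and $\nu(z)\Phi(z,z')$, and the left side is the divergence between their second marginals.

\paragraph{Graph definitions and notation.}
The \emph{volume} of $S\subseteq V$ is $\vol(S)=\sum_{v\in S}\deg(v)$. A \emph{lazy walk} stays in place with probability $1/2$ and otherwise moves to a random neighbor. Let $P$ be its transition matrix on $G$, and put $p_i(u,v)=P^i(u,v)/\deg(v)$. By reversibility, $p_i(u,v)=p_i(v,u)$.

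\section{Upper Bounds}

This section proves the following theorem.

\begin{theorem}\label{thm:cliques}
In CONGEST, $K_5$-freeness can be tested with one-sided error in $\poly(1/\eps)$ rounds. For every $s\ge6$ and every constant $\eta_0>0$, $K_s$-freeness can be tested with one-sided error in $\poly(1/\eps)\cdot m^{\rho_s+\eta_0}$ rounds, where
\[
\rho_s=\frac{s^2-7s+8}{2(s-1)^2}.
\]
\end{theorem}

Everything before Section~\ref{sec:cliques} applies to an arbitrary $H$.

\subsection{Building Blocks}

\paragraph{Choosing a root.}
An algorithm is \emph{rooted} if it is started by a single vertex, every other vertex is silent until it receives a message, and only the root may reject. A \emph{random root} is a vertex $x$ drawn with probability $\deg(x)/2m$. The following device comes from~\cite{FGoO,Three}.

\begin{lemma}\label{lem:root}
Suppose that an $R$-round rooted algorithm never rejects an $H$-free network. For every $p\in(0,1]$ there is an ordinary $O(R/p)$-round algorithm that never rejects an $H$-free network, and that rejects with probability at least $2/3$ whenever the rooted algorithm, started at a random root, rejects with probability at least $p$.
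\end{lemma}
\begin{proof}
Each vertex $v$ draws $\deg(v)$ random ranks from $[n^5]$. By flooding, it checks whether it holds the smallest rank within distance $2R$, with ties broken by identifier. If so, it runs the algorithm as a root. The balls of radius $R$ around the roots are disjoint, so the executions do not interact. With probability at least $1/2$ all ranks are distinct, and conditioned on this the holder of the smallest rank is a random root. Repeat $O(1/p)$ times.
\end{proof}

Our rooted algorithms involve only vertices within constant distance of the root. They start by building a BFS tree of that ball. Along the tree, in $O(1)$ rounds, one can broadcast a word, compute a sum, or number objects consecutively.

Each step of an algorithm is allotted a fixed number of rounds. A vertex that notices a failure (an undelivered message, a missing channel, or an exceeded size bound) raises an alarm, and the root rejects only if there was no alarm. Thus failures never cause a false rejection.

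\paragraph{Sending random walks.}
\begin{lemma}\label{lem:walks}
Suppose that one-word tokens are created independently and take independent lazy walks of the same constant length. Suppose also that the expected number starting at each $v$ is at most $q\deg(v)$, where $q\le n^{-\Omega(1)}$. Then the expected number ending at $v$ is at most $q\deg(v)$. W.h.p.\ each edge is traversed $O(1)$ times in total, so the walks take $O(1)$ rounds.
\end{lemma}
\begin{proof}
The vector of degrees is stationary for $P$, so the bound $q\deg(v)$ holds after every step. Hence the number of tokens crossing a given edge in a given step is a sum of independent indicators with mean at most $q$.
\end{proof}

\paragraph{Simulating a parallel machine.}
A \emph{machine} consists of $N\le n^2$ consecutively numbered \emph{processors}. It works in \emph{supersteps}. In a superstep, processors send words to arbitrary processors, and each sends and receives at most $B$ words, where $B=n^{\Omega(1)}$.

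If each processor holds $O(\log n)$ items, the machine can sort the items and perform prefix computations on them deterministically in $O(\log n/\log B)=O(1)$ supersteps. For sorting this is a theorem of Goodrich~\cite{Goodrich}, applied after padding with dummy items. Prefix computations use a $B$-ary tree. As a consequence the machine supports \emph{lookups}. Given a table with $O(\log n)$ entries per processor, every processor can obtain the values of $O(\log n)$ keys of its choice in $O(1)$ supersteps: we sort entries and requests together by key, copy each value to the requests that follow it, and send the requests back.

We now show that a set of vertices on which short walks spread well can run a machine.

\begin{lemma}[Routing]\label{lem:routing}
For every $\gamma\in(0,1)$ there is $\alpha\in(0,\gamma/16]$ such that the following holds for every constant $T$. Suppose that a nonempty set $S$ of volume $M$ has been marked within constant distance of the root, and that
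\begin{enumerate}
\item[(a)] $p_{2T}(u,v)\ge n^{-\alpha}/M$ for all $u,v\in S$;
\item[(b)] the vertices of $S$ of degree at least $n^{2\gamma}$ have volume at least $n^{-\alpha}M$.
\end{enumerate}
Let $n_v=\lfloor n^{-\gamma}\deg(v)\rfloor$. Then in $O(1)$ rounds the network can w.h.p.\ set up a machine in which each $v\in S$ runs between $n_v$ and $2n_v$ processors, and in which each superstep w.h.p.\ takes $O(1)$ rounds.
\end{lemma}

\begin{proof}
Put $L=\lceil16/\gamma\rceil$, $\alpha=\gamma2^{-L-4}$ and $a=\lceil n^{\gamma/2}\rceil$.

\emph{Names.} Let $N_0=\sum_{v\in S}n_v\le n^{2-\gamma}$. By (b),
\begin{equation}\label{eq:N0}
N_0\ge \lfloor n^\gamma\rfloor\qquad\text{and}\qquad N_0\ge n^{-\alpha-\gamma}M/2 .
\end{equation}
Let $b=\lceil N_0^{1/L}\rceil$ and $N=b^L$. Then $n^{\Omega(1)}\le b\le2n^{\gamma/8}$ and $N_0\le N\le2N_0$. Give $n_v$ processors to each $v\in S$, and duplicate $N-N_0$ of them. Using the tree, name the processors bijectively by the strings in $[b]^L$. An \emph{$i$-class} is the set of all processors whose names have a given prefix of length $i$.

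\emph{Channels.} A \emph{channel} is a walk of constant length in $G$ from one processor, its \emph{tail}, to another, its \emph{head}. The two may coincide. The tail knows the route and the name of the head.

Each processor sends out $a$ lazy walks of length $2T$. A walk that ends at a vertex with processors picks one of them uniformly, reports back along its route, and becomes a channel. Other walks are discarded. We apply Lemma~\ref{lem:walks} with $q=2an^{-\gamma}$. A processor at $v$ is the head of at most $q\deg(v)/n_v\le4a$ channels in expectation, so w.h.p.
\begin{equation}\label{eq:load}
\text{the channels traverse each edge $O(1)$ times, and each processor has at most $9a$ channel ends.}
\end{equation}
By (a) and~\eqref{eq:N0}, a walk reaches any given processor, say at $v$, with probability at least
\[
\frac{n^{-\alpha}\deg(v)}{M}\cdot\frac1{2n_v}\ \ge\ \frac{n^{\gamma-\alpha}}{2M}\ \ge\ \frac{\tau}{N},\qquad\text{where }\tau=n^{-2\alpha}/4 .
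\]
For the analysis we may therefore generate its outcome as follows. With probability $\tau$ the walk is declared \emph{good} and its head is uniform among all processors. Otherwise its outcome is drawn from the residual distribution. The algorithm does not know which channels are good.

\emph{Splicing.} We run $L-1$ stages. In stage $i+1$, each processor $w$ groups its outgoing channels by digit $i+1$ of their heads. Within each group it pairs the channels uniformly at random, discarding a leftover channel if there is one, and it orders each pair at random. It replaces the ordered pair $w\to u$, $w\to u'$ by one channel $u\to u'$, which follows the first route backward and the second forward. To do so it sends the second route and the name of $u'$ to $u$.

After $i$ stages, both ends of every channel lie in the same $i$-class, and its length is at most $2^{i+1}T$. Splicing increases neither the number of traversals of an edge nor the number of channel ends at a processor. So~\eqref{eq:load} is preserved, and each stage takes $O(1)$ rounds.

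\emph{Many good channels survive.} Call a new channel good if both its parts were good. Put $\tau_0=\tau/2$ and $\tau_{i+1}=\tau_i^2/6000$. By the choice of $\alpha$,
\begin{equation}\label{eq:means}
\tau_L=\Omega(n^{-\gamma/8})\qquad\text{and}\qquad \tau_La/b=\Omega(n^{\gamma/4}).
\end{equation}
We expose the randomness gradually, and never expose the routes. After $i$ stages we will have exposed which channels exist, which are good, all tails, and the heads of the channels that are not good. We claim that:
\begin{enumerate}
\item[(I)] given the exposed data, the heads of the good channels are independent, and each is uniform in the $i$-class of its tail;
\item[(II)] w.h.p.\ every processor is the tail of at least $\tau_ia$ good channels.
\end{enumerate}
Both hold for $i=0$. Consider stage $i+1$. Each Chernoff bound below is applied given the data exposed so far, and has mean $n^{\Omega(1)}$ by~\eqref{eq:means}. We do not condition on~\eqref{eq:load}; we only add its failure probability to the others.

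First expose digit $i+1$ of every good head. This determines the groups. By (I) and (II), w.h.p.\ each of the $b$ groups of each processor contains at least $g=\tau_ia/(2b)$ good channels. Fix an $(i+1)$-class $C'$ inside an $i$-class $C$. By~\eqref{eq:load}, at most $9a|C'|$ channels have their head in $C'$. Since $|C|=b|C'|$, at least half of the processors in $C$ have at most $y=18a/b$ channels in the group leading to $C'$.

Next expose the pairings. In a group of the kind just described, add a dummy if the size is odd, and repeatedly reveal the partner of an unpaired good channel. In each of the first $\lfloor g/4\rfloor$ steps there are at most $y$ candidates, and at least $g/2$ of them are good. The number of good pairs therefore dominates a binomial variable with parameters $\lfloor g/4\rfloor$ and $g/(2y)$. W.h.p.\ it is at least $g^2/(20y)=\tau_i^2a/(1440b)$. Summing over $b|C'|/2$ groups, we obtain at least $\tau_i^2a|C'|/2880$ new good channels in $C'$.

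The pairings depend only on the exposed digits and on fresh coins. Hence all ends of these new good channels are still independent and uniform in $C'$. Now expose their tails, and both ends of all new channels that are not good. This gives (I) for $i+1$, and a Chernoff bound on the tails gives (II).

\emph{Supersteps.} An $(L-1)$-class has $b$ processors. By (I), (II) and~\eqref{eq:means}, w.h.p.\ every processor ends up with a channel to every processor that differs from it only in the last digit. Repeat the construction $L$ times, letting each digit be the last one in turn. We then have a channel between every two names that differ in one digit, and one word can be sent along all channels at once in $O(1)$ rounds.

Set $B=\lfloor\sqrt b\rfloor$ and use Valiant's routing~\cite{Valiant}. Each word picks a uniform intermediate name and moves there by correcting digits $1,\ldots,L$. It then moves to its destination by correcting digits $L,\ldots,1$. In step $i$ of the first half, a given channel can be used only by words from $b^{i-1}$ sources, and each such word uses it with probability $b^{-i}$. Its expected load is at most $B/b\le n^{-\Omega(1)}$, so w.h.p.\ all loads are $O(1)$. The second half is the same argument with time reversed.
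\end{proof}

\subsection{Input Analysis}

We now find a set $S$ to which Lemma~\ref{lem:routing} can be applied. The information that a random walk carries about its starting point is at most $\ln n$, and it decreases with time. So at some constant time $t$ it has almost stopped decreasing. At that time, walks from nearby vertices overlap substantially. We send several walks from the root, and let $S$ consist of the vertices that are well connected to \emph{all} of their endpoints. Using several endpoints is what eliminates every poorly connected pair.

\begin{lemma}[Cluster]\label{lem:cluster}
For every $\alpha\in(0,1)$ there are a constant $T$ and an $O(1)$-round rooted algorithm that marks a set $S$ with the following property. Let $\cK$ be any packing of size at least $\eps m/(2\ell)$. From a random root, with probability at least $1/\poly(1/\eps)$, the set $S$ is nonempty and, for $M=\vol(S)$:
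\begin{enumerate}
\item[(a)] $p_{2T}(u,v)\ge n^{-\alpha}/M$ for all $u,v\in S$;
\item[(b)] $G[S]$ contains at least $n^{-\alpha}M$ members of $\cK$.
\end{enumerate}
\end{lemma}

The procedure is Algorithm~\ref{alg:cluster}, with parameters
\[
\lambda=n^{\alpha/40},\qquad k=\lceil12/\alpha\rceil,\qquad \delta=\frac{\alpha}{40000\,kh\ell},\qquad T=4h\cdot3^{\lceil1/\delta\rceil}.
\]

\begin{algorithm}
\caption{FindCluster, with root $x$}\label{alg:cluster}
\begin{algorithmic}[1]
\State $x$ draws $t$ uniformly from $\{3^j:0\le j<\lceil1/\delta\rceil\}$.
\State $x$ draws $\theta$ uniformly from the integer powers of $\lambda$ in $[n^{-3},1]$, and broadcasts it.
\State $x$ sends $k$ independent lazy walks of length $t$. Let $z_1,\ldots,z_k$ be their endpoints.
\State Each vertex $u$ estimates $p_T(z_j,u)$ for all $j$, and joins $S$ if all $k$ estimates are at least $\theta$.
\end{algorithmic}
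\end{algorithm}

The estimates take $O(1)$ rounds, by the recurrence
\[
p_{i+1}(z,u)=\frac12p_i(z,u)+\frac1{2\deg(u)}\sum_{v:\,uv\in E}p_i(z,v).
\]
We round values up to multiples of $n^{-4}$ and do not send zeros. Each step is an average, so the total error is at most $(T+1)n^{-4}\le\theta/2$. Thus
\begin{equation}\label{eq:S}
\{u:\min_jp_T(z_j,u)\ge\theta\}\ \subseteq\ S\ \subseteq\ \{u:\min_jp_T(z_j,u)\ge\theta/2\}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
\emph{Walking inside the packing.} Put $\sigma=\eps/(8\ell)$. As long as some vertex $v$ lies in at least one but fewer than $\sigma\deg(v)$ members of $\cK$, delete those members. This deletes at most $2\sigma m$ members, so at least $2\sigma m$ remain. From now on $\cK$ denotes the remaining family. Let $G'$ be its union, with $m'$ edges and degrees $\deg'$. Then $\deg'(v)\ge\sigma\deg(v)$ for all $v\in V(G')$.

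Let $W$ be the lazy walk on $G'$, let $\pi'(v)=\deg'(v)/2m'$, and let $w_i(u,v)=W^i(u,v)/\deg'(v)$, which is symmetric. On $V(G')$ we have $P(u,v)\ge\sigma W(u,v)$ and $P(u,u)\ge\sigma$. Hence, by~\eqref{eq:eps},
\begin{equation}\label{eq:dom}
p_T(u,v)\ \ge\ \sigma^{T+1}w_i(u,v)\ \ge\ w_i(u,v)/\lambda\qquad\text{for all } i\le T .
\end{equation}

\emph{Choosing the time.} Let $X_0,X_1,\ldots$ be a walk of $W$ with $X_0\sim\pi'$, and put $I_i=\E\ln w_i(X_0,X_i)$. Then $I_i+\ln2m'$ is the mutual information between $X_0$ and $X_i$. It lies in $[0,\ln n]$ and does not increase with $i$. So one of the values available to the algorithm satisfies $I_t-I_{3t}\le\delta\ln n$. Fix this $t$.

Write $\mu_u=W^t(u,\cdot)$, and for $i\in\{0,1,t\}$ define the nonnegative cost
\[
c_i(u,v)=\E_{z\sim\mu_u}\Div{\mu_v}{W^{2t+i}(z,\cdot)}=\E_{z\sim\mu_u,\ z'\sim\mu_v}\ln\frac{w_t(v,z')}{w_{2t+i}(z,z')} .
\]
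If $(u,v)=(X_0,X_i)$, then by reversibility $(z,z')$ is distributed as $(X_0,X_{2t+i})$. Therefore
\begin{equation}\label{eq:cost}
\E c_i(X_0,X_i)=I_t-I_{2t+i}\le\delta\ln n .
\end{equation}
By~\eqref{eq:chain}, for every distribution $\nu$,
\begin{equation}\label{eq:triangle}
\Div{\mu_v}{\nu W^{2t+i}}\le\Div{\mu_u}{\nu}+c_i(u,v).
\end{equation}

\emph{An idealized experiment.} Draw $x\sim\pi'$, and then draw $x',z_1,\ldots,z_k$ independently from $\mu_x$. Let $K\in\cK$ be the copy containing a uniformly random edge of $G'$ at $x'$. Define $\phi=\phi(x)$ by
\[
\ln\phi=\E_{z\sim\mu_x}\ln w_t(x,z)=\Div{\mu_x}{\pi'}-\ln2m' .
\]
Since $w_t\le1$ and $2m'\le n^2$, we have $n^{-2}\le\phi\le1$. Let $\theta$ be the power of $\lambda$ with $\phi/\lambda^3<\theta\le\phi/\lambda^2$, and let $S$ be the set computed by the algorithm from $\theta,z_1,\ldots,z_k$.

We will show that (a) and (b) hold with probability at least $0.9$ in this experiment. That suffices. Indeed, $\deg(x)/2m\ge\sigma\pi'(x)$ and $P\ge\sigma W$, and the algorithm guesses $t$ and $\theta$ correctly with constant probability. So it produces each outcome of the experiment with at least $\Omega(\sigma^{1+kt})$ times its probability there.

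\emph{The walk from $x$ is nearly flat.} Let $z,z'$ be independent samples from $\mu_x$. By~\eqref{eq:abs} and by~\eqref{eq:cost} with $i=0$,
\[
\E|\ln w_t(x,z')-\ln w_{2t}(z,z')|\le\delta\ln n+2 .
\]
The same holds with $z$ and $z'$ exchanged. Since $w_{2t}$ is symmetric, the triangle inequality and then Jensen's inequality over $z'$ give
\begin{equation}\label{eq:flat}
\E|\ln w_t(x,z)-\ln\phi|\le2\delta\ln n+4 .
\end{equation}

\emph{Every vertex of $K$ is well connected to every $z_j$.} Since $x'\sim\pi'$, the copy $K$ is uniform in $\cK$. A random directed edge of $K$ is therefore a uniform directed edge of $G'$. This is the distribution of $(X_0,X_1)$ given $X_0\ne X_1$, an event of probability $1/2$. Let $c(K)$ be the sum of $c_1$ over the $2\ell$ directed edges of $K$. By~\eqref{eq:cost}, $\E c(K)\le4\ell\delta\ln n$.

For $y\in V(K)$, start from $\Div{\mu_y}{W^t(y,\cdot)}=0$. Apply~\eqref{eq:triangle} with $i=1$ along a shortest path from $y$ to $x'$ in $K$, and then with $i=t$ from $x'$ to $x$. We get
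\[
\Div{\mu_x}{W^{i(y)}(y,\cdot)}\le c(K)+c_t(x',x),\qquad\text{where } i(y)=4t+(2t+1)\operatorname{dist}_K(y,x')\le T .
\]
Given $x$, the vertex $z_j$ is independent of $(x',K)$. So by~\eqref{eq:abs} and~\eqref{eq:cost},
\begin{equation}\label{eq:close}
\E\sum_{y\in V(K)}|\ln w_t(x,z_j)-\ln w_{i(y)}(y,z_j)|\le h\big((4\ell+1)\delta\ln n+2\big).
\end{equation}

Add up the random variables in~\eqref{eq:flat} for $z=x',z_1,\ldots,z_k$, and those in~\eqref{eq:close} for $j=1,\ldots,k$. For large $n$ the sum has expectation at most $10kh\ell\delta\ln n=(\ln\lambda)/100$. Let $\cE$ be the event that the sum is at most $\ln\lambda$, so that $\Pr[\cE]\ge0.99$. Call a vertex $z$ \emph{typical} if $w_t(x,z)\le\lambda\phi$. On $\cE$, all of $x',z_1,\ldots,z_k$ are typical, and $w_{i(y)}(y,z_j)\ge\phi/\lambda$ for all $y\in V(K)$ and all $j$. By~\eqref{eq:dom} and~\eqref{eq:S}, $\cE$ implies $V(K)\subseteq S$.

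\emph{Proof of (b).} With probability at least $0.98$, the outcome $(x,z_1,\ldots,z_k)$ is such that the conditional probability of $\cE$ is at least $1/2$. Fix such an outcome. It determines $S$, and all its $z_j$ are typical. For any $K_0\in\cK$, the conditional probability that $K=K_0$ and $x'$ is typical equals
\[
\sum_{\text{typical }v\in V(K_0)}w_t(x,v)\deg_{K_0}(v)\ \le\ 2\ell\lambda\phi .
\]
So $G[S]$ contains at least $1/(4\ell\lambda\phi)$ members of $\cK$. On the other hand $\sum_u\deg(u)p_T(z_1,u)=1$, so~\eqref{eq:S} gives $M\le2/\theta$. Together,
\begin{equation}\label{eq:M}
\frac1{4\ell\lambda\phi}\le M\le\frac{2\lambda^3}{\phi},
\end{equation}
and the number of members in $G[S]$ is at least $M/(8\ell\lambda^4)\ge n^{-\alpha}M$.

\emph{Proof of (a).} Condition on $x$ only, and call a pair $u,v\in V$ \emph{bad} if $p_{2T}(u,v)<n^{-\alpha/2}\phi$. For a bad pair, let $Z$ be the set of $z$ for which $p_T(z,u)$ and $p_T(z,v)$ are both at least $\theta/2$. Since
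\[
p_{2T}(u,v)=\sum_z\deg(z)p_T(z,u)p_T(z,v)\ge\vol(Z)\,\theta^2/4,
\]
we have $\vol(Z)\le4n^{-\alpha/2}\lambda^6/\phi$. The probability that $z_j$ is a typical vertex of $Z$ is thus at most $\lambda\phi\vol(Z)\le4n^{-\alpha/2}\lambda^7\le n^{-\alpha/4}$.

By~\eqref{eq:S}, the pair lies in $S$ only if every $z_j$ lies in $Z$. The $z_j$ are independent given $x$. So the probability that all $z_j$ are typical and $S$ contains a bad pair is at most $n^2n^{-k\alpha/4}\le1/n$. Hence, with probability at least $0.98-1/n$, we have (b) and~\eqref{eq:M}, and all $u,v\in S$ satisfy
\[
p_{2T}(u,v)\ge n^{-\alpha/2}\phi\ge\frac{n^{-\alpha/2}}{4\ell\lambda M}\ge\frac{n^{-\alpha}}{M}.\qedhere
\]
\end{proof}

\subsection{Low Degrees}

Fix $\beta=1/(4\ell(h+1))$. Call a copy of $H$ \emph{heavy} if it contains a vertex whose degree in $G$ is at least $n^\beta$, and \emph{light} otherwise. An $\eps$-far network has a packing of at least $\eps m/(2\ell)$ light copies, or one of at least $\eps m/(2\ell)$ heavy copies. Our testers run one algorithm for each case. In the first case, guessing is enough, much as in the bounded-degree tester of~\cite{FGoO}.

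\begin{lemma}\label{lem:light}
If $G$ has a packing of at least $\eps m/(2\ell)$ light copies, then in $O(1)$ rounds some vertex w.h.p.\ learns a copy of $H$.
\end{lemma}
\begin{proof}
Each edge independently, with probability $n^{-\beta}$, sends its name on a lazy walk of length $h$ from one of its endpoints. By Lemma~\ref{lem:walks} this takes $O(1)$ rounds. Fix a vertex in each copy of the packing. All $\ell$ edges of the copy arrive at that vertex with probability at least $\big(n^{-\beta}(2n^\beta)^{-h}\big)^\ell=\Omega(n^{-1/4})$. These events are independent for edge-disjoint copies, and by~\eqref{eq:eps} there are $\Omega(n^{1/2})$ copies.
\end{proof}

\subsection{High Degrees}

In the second case we combine the cluster with the routing network.

\begin{theorem}[Simulation]\label{thm:sim}
For every constant $\eta\in(0,\beta/2]$ there is an $O(1)$-round rooted algorithm with the following property. Suppose that $G$ has a packing of at least $\eps m/(2\ell)$ heavy copies. Then from a random root, with probability at least $1/\poly(1/\eps)$, the algorithm produces a set $S$ of volume $M\ge n^\beta$ and a machine such that:
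\begin{enumerate}
\item[(i)] there are $N\ge n^{-\eta}M$ processors, and each $v\in S$ runs at least $\lfloor n^{-\eta}\deg(v)\rfloor$ of them;
\item[(ii)] each superstep w.h.p.\ takes $O(1)$ rounds;
\item[(iii)] the processors store a subgraph $F\subseteq G[S]$, with $O(\log n)$ edges per processor, and $F$ contains a packing of at least $n^{-\eta}M$ heavy copies.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\gamma=\eta/(3\ell)$, take $\alpha$ from Lemma~\ref{lem:routing}, and apply Lemma~\ref{lem:cluster} to the heavy packing. Suppose that it succeeds. A vertex $v$ lies in at most $\deg(v)$ members of a packing. So the vertices of $S$ of degree at least $n^\beta\ge n^{2\gamma}$ have volume at least $n^{-\alpha}M$, and in particular $M\ge n^\beta$. Lemma~\ref{lem:routing} and~\eqref{eq:N0} now give (i) and (ii).

Each edge of $G[S]$ independently, with probability $n^{-\gamma}$, sends its name on a lazy walk of length $2T$ from one endpoint. If the walk ends at a vertex with processors, a random one of them stores the edge. By Lemma~\ref{lem:walks} this takes $O(1)$ rounds. A processor receives at most $2$ edges in expectation, and $O(\log n)$ w.h.p.

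By Lemma~\ref{lem:cluster}(a), a walk ends at a vertex with processors with probability at least $n^{-2\alpha}$. Members of the packing are stored independently of each other, and the expected number stored is at least
\[
n^{-\alpha}M\cdot n^{-\ell(\gamma+2\alpha)}\ge n^{-2\eta/3}M\ge2n^{-\eta}M .
\]
This is $n^{\Omega(1)}$, so a Chernoff bound gives (iii).
\end{proof}

\subsection{Cliques}\label{sec:cliques}

It remains to search $F$. A vertex of degree $d$ can make almost $d$ lookups in $O(1)$ rounds, and can process the answers for free. When $d$ is small it samples its own neighborhood. When $d$ is large it reads a random induced subgraph, as in the triangle testers of~\cite{AKKR,FGeO} and the partition scheme of~\cite{DLP}. For $K_5$ these two ranges overlap with polynomial room to spare, and that room pays for the losses in the simulation.

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
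Let $H=K_s$ with $s\ge5$, and note that $\rho_5=-1/16$. By Lemma~\ref{lem:light} we may assume that $G$ has a packing of at least $\eps m/(2\ell)$ heavy copies. Apply Theorem~\ref{thm:sim} with a sufficiently small $\eta$, and suppose that it succeeds. We write $X\lesssim Y$ if $X\le n^{c\eta}Y$ for large $n$, where $c$ depends only on $s$.

The \emph{center} of a copy is a fixed vertex of the copy with largest degree in $G$. The root picks $d$ uniformly from the $O(1)$ values $n^{\beta+i\eta}\le n$, $i=0,1,\ldots$, and broadcasts it. With constant probability, $F$ contains a packing $\mathcal J$ of exactly $J=\lceil n^{-2\eta}M\rceil$ copies whose centers have degree in $[d,n^\eta d)$. Assume that this happens.

Call the vertices of $S$ with degree in this range \emph{workers}, and number them $1,\ldots,r$ using the tree. Then
\[
J\gtrsim M\qquad\text{and}\qquad r\ge J/(n^\eta d)\gtrsim M/d .
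\]
We claim that with constant probability some worker finds a copy of $K_s$, while each worker makes at most $\Lambda$ lookups, where
\begin{equation}\label{eq:lookups}
\Lambda\lesssim1+d\,\big(M^{\rho_s}+M^{-1/s^2}\big).
\end{equation}
Put $\xi=\rho_s+2/(s-1)=(s^2-3s+4)/(2(s-1)^2)$. Direct calculation gives
\begin{equation}\label{eq:balance}
1-4/s-\xi(1-2/s)=\rho_s .
\end{equation}

\emph{Case 1: $d\le M^\xi$.} Each worker selects each of its neighbors independently with probability $p=(10/J)^{1/(s-1)}$. For every two selected neighbors, it looks up whether they form an edge of $F$. A member of $\mathcal J$ is found by its center with probability $p^{s-1}=10/J$. The members are edge-disjoint, so these events are independent, and one occurs with probability at least $1-e^{-10}$. W.h.p.\ each worker selects $O(pn^\eta d+\log n)$ neighbors. So we can take
\[
\Lambda\lesssim1+d^2M^{-2/(s-1)}\le1+dM^{\rho_s}.
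\]

\emph{Case 2: $M^\xi<d\le M^{1-1/s^2}$.} Let $Q=\min\{r,\lfloor(rJ/200)^{1/s}\rfloor\}$. The machine gives each vertex of $F$ an independent uniform color in $\mathbb Z_Q$. To do so, it sorts the endpoints of the edges, draws one color per identifier, and lets each edge look up its two colors. It then sorts the edges by their pair of colors and numbers them within each pair. One lookup now returns the $j$-th edge with a given pair of colors.

The map that adds $(1,\ldots,1)$ splits $\mathbb Z_Q^s$ into $Q^{s-1}$ orbits of size $Q$. Let $A$ be a fixed union of $\min\{\lfloor r/Q\rfloor,Q^{s-1}\}$ orbits. Then $|A|\le r$ and
\[
|A|/Q^s\ge\min\{1,\ r/(2Q^s)\}\ge100/J .
\]
Assign each tuple in $A$ to a different worker. For each pair of colors from its tuple, equal or distinct, the worker reads the first $\lceil20\Lambda_0\rceil$ edges, where
\[
\Lambda_0=s^2\big(1+n^\eta d/Q+M/Q^2\big).
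\]

Order the vertices of each $K\in\mathcal J$ arbitrarily, and say that $K$ is \emph{hit} if its tuple of colors lies in $A$. The expected number of hit copies is $\mu=J|A|/Q^s\ge100$. Two edge-disjoint cliques share at most one vertex. Since $A$ is a union of orbits, the color of a single vertex does not affect the probability that a copy is hit. The events are therefore pairwise independent. By Chebyshev's inequality, at least $\mu/2$ copies are hit with probability at least $0.96$.

Say that $K$ is \emph{crowded} if more than $20\Lambda_0$ edges of $F$ have both of their colors among the colors of $K$. Condition on the colors of $K$. At most $s^2$ edges lie inside $K$. At most $sn^\eta d$ edges have exactly one endpoint in $K$, and each of them counts with probability at most $s/Q$. Each of the at most $M$ other edges counts with probability at most $s^2/Q^2$. So $K$ is crowded with conditional probability at most $1/20$. The expected number of crowded hit copies is thus at most $\mu/20$, and with probability at least $0.9$ there are fewer than $\mu/2$ of them.

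With probability at least $0.86$, then, some copy is hit and not crowded, and a worker reads all its edges. As for the cost, $1/Q\lesssim d/M+(d/M^2)^{1/s}$. The bounds on $d$ and~\eqref{eq:balance} give
\[
\frac dQ\lesssim dM^{-1/s^2},\qquad
\frac M{Q^2}\lesssim d\left(\frac dM+M^{1-4/s}d^{-(1-2/s)}\right)\le d\,\big(M^{-1/s^2}+M^{\rho_s}\big).
\]

\emph{Case 3: $d>M^{1-1/s^2}$.} The machine keeps each edge of $F$ independently with probability $p=(10/J)^{1/\ell}$, where $\ell=\binom s2\le s^2/2$, and numbers the kept edges. Some member of $\mathcal J$ survives with probability at least $1-e^{-10}$. At most $10pM$ edges survive with probability at least $0.9$. One worker reads them all, with $\Lambda\lesssim M^{1-2/s^2}\le dM^{-1/s^2}$.

\medskip
This proves the claim. Each worker runs at least $\lfloor n^{-\eta}d\rfloor$ processors, so it can make that many lookups in $O(1)$ rounds. Since $d\ge n^\beta$, the number of rounds is, by~\eqref{eq:lookups},
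\[
O\Big(1+n^{c\eta}\big(n^{-\beta}+M^{\rho_s}+M^{-1/s^2}\big)\Big)
\]
for some $c$ depending only on $s$. For $s=5$ we have $\rho_5<0$ and $M\ge n^\beta$, so this is $O(1)$ once $c\eta\le\beta/25$. For $s\ge6$ we have $\rho_s>0$, $M\le2m$ and $n\le m+1$, so it is $O(m^{\rho_s+\eta_0})$ once $c\eta\le\eta_0$.

A worker that finds a copy informs the root, which rejects. This rooted algorithm never rejects a $K_s$-free network, and it rejects $G$ with probability at least $1/\poly(1/\eps)$. Lemma~\ref{lem:root} completes the proof.
\end{proof}

\section{Lower Bounds}

Let $\Sub_{H,r}$ be the Boolean function whose input is a list of $r$ pairs of numbers from $[2r]$, written in binary, and whose output says whether the graph with these edges contains $H$. Loops and repeated pairs are ignored. The function has $O(r\log r)$ input bits and is computable in polynomial time.

A \emph{symmetric-gate circuit} has gates of unbounded fan-in, each computing an arbitrary function of the number of ones among its inputs. This includes AND, OR, NOT, majority and modular gates. The two results of this section are the following.

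\begin{theorem}\label{thm:barrier}
Let $H$ be a connected graph with $\ell$ edges. If $\Sub_{H,r}$ has constant-depth symmetric-gate circuits with $O(r^{1+1/\ell})$ wires, then $H$-freeness can be tested in CONGEST with one-sided error in $\poly(1/\eps)$ rounds. Consequently, any super-constant lower bound on testing $H$-freeness, for any constant $\eps$, rules out such circuits at every constant depth.
\end{theorem}

\begin{theorem}\label{thm:broadcast}
For every $\eta>0$ there are a connected graph $H$ and a constant $\eps>0$ such that every tester for $H$-freeness in broadcast CONGEST, even with two-sided error, needs $\Omega(n^{1/12-\eta})$ rounds for infinitely many $n$.
\end{theorem}

\subsection{A Circuit Barrier}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Lemma~\ref{lem:light} handles light packings. For heavy packings, apply Theorem~\ref{thm:sim} with $\eta=\beta/(4\ell^2)$, and suppose that it succeeds.

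Keep each edge of $F$ independently with probability $p=(10n^\eta/M)^{1/\ell}$, and put $r=\lceil10pM\rceil$. With probability at least $0.9-e^{-10}$, a copy of $H$ survives and at most $r$ edges survive. If more than $r$ survive, the root accepts. Otherwise the machine uses sorting to rename the endpoints injectively into $[2r]$ and to number the edges, and it pads the list with loops. It now holds an input to $\Sub_{H,r}$.

Since $M\ge n^\beta$,
\[
r^{1+1/\ell}=O\big(M^{1-1/\ell^2}n^{2\eta}\big)=O(n^{-2\eta}M)=o(N).
\]
So every wire and every input bit of the circuit can have its own processor. Local computation is free, so all vertices can find the same circuit by exhaustive search. We evaluate it one layer at a time. Each wire looks up the value at its source, and a prefix computation adds up the values on the wires entering each gate. These sums determine the values of the gates. The evaluation takes $O(1)$ supersteps, and hence w.h.p.\ $O(1)$ rounds.

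The root rejects if the output is $1$ and there was no alarm. In that case the circuit was evaluated correctly on a subgraph of $G$, so $G$ contains $H$. Now apply Lemma~\ref{lem:root}.
\end{proof}

\subsection{Broadcast Communication}

In the \emph{bipartite collision problem}, $N$ is a power of four, Alice holds $x\in[\sqrt N]^N$, and Bob holds $y\in[\sqrt N]^N$. They are promised that the map $i\mapsto(x_i,y_i)$ is either one-to-one or two-to-one, and must decide which. G\"o\"os and Jain~\cite[Theorem 1]{GJ} proved that its randomized communication complexity is $\Omega(N^{1/12})$.

We turn collisions into copies of a fixed graph. Each index is spelled out digit by digit, so that only a few vertices have to be heard by both players. Attached odd cycles force each vertex to play its intended role.

\begin{proof}[Proof of Theorem~\ref{thm:broadcast}]
Fix an integer $k>1/\eta$, and write each $i\in[N]$ as a string $(i_1,\ldots,i_k)$ of digits in base $\lceil N^{1/k}\rceil$. Using public coins, give each index an independent uniform \emph{side} $\chi(i)\in\{0,1\}$.

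\emph{The network.} Vertices have the following $6k+6$ types, where $c\in\{0,1\}$ and $j\in[k]$:
\begin{itemize}
\item types $\mathsf X$ and $\mathsf Y$, each with one vertex for every value in $[\sqrt N]$;
\item types $\mathsf U_{c,j}$ and $\mathsf U'_{c,j}$, with vertices $u_{c,j,t}$ and $u'_{c,j,t}$ for every digit $t$;
\item types $\mathsf A_c$, $\mathsf B_c$ and $\mathsf W_{c,j}$, with vertices $a_i$, $b_i$ and $w_{i,j}$ for every index $i$ of side $c$.
\end{itemize}
Assign a different odd length, at least $3$, to each type.

For an index $i$ of side $c$, define a graph $\Gamma_i$ as follows. Join $a_i$ to the $\mathsf X$-vertex $x_i$, and $b_i$ to the $\mathsf Y$-vertex $y_i$. For each $j\in[k]$, add the path
\[
a_i\ -\ u_{c,j,i_j}\ -\ w_{i,j}\ -\ u'_{c,j,i_j}\ -\ b_i .
\]
At each typed vertex used so far, attach a cycle whose length is that of its type and whose other vertices are new. The graphs $\Gamma_i$ are edge-disjoint.

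The network $G$ consists of all typed vertices, all the $\Gamma_i$, and two hubs. Alice's hub is adjacent to all $\mathsf X$- and $\mathsf U$-vertices, and Bob's hub to all $\mathsf Y$- and $\mathsf U'$-vertices. Then $G$ is connected, $n$ and $m$ are $\Theta(N)$, and the vertex set depends only on $\chi$. Let $H$ be the graph $\Gamma_i\cup\Gamma_{i'}$ obtained when $\chi(i)\ne\chi(i')$ and $(x_i,y_i)=(x_{i'},y_{i'})$. It is connected, has exactly one vertex of each type, and up to isomorphism depends only on $k$.

\emph{Two-to-one inputs.} With probability $1-o(1)$, at least $N/8$ of the $N/2$ colliding pairs have their two indices on different sides. They give edge-disjoint copies of $H$. So $G$ is $\eps$-far from $H$-free, for a constant $\eps=\eps(k)>0$.

\emph{One-to-one inputs.} Without the attached cycles $G$ is bipartite, with the $\mathsf X$-, $\mathsf Y$-, $\mathsf U$- and $\mathsf U'$-vertices forming one part. So the attached cycles are the only odd cycles in $G$. On each of them, only the point of attachment has degree greater than two. It follows that every embedding of $H$ in $G$ preserves types.

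Suppose that an embedding uses $a_i$ and $b_{i''}$ as its vertices of types $\mathsf A_c$ and $\mathsf B_c$. The two typed neighbors of a $\mathsf W$-vertex carry the same digit, so the $k$ paths between $a_i$ and $b_{i''}$ force $i=i''$. The embedding thus determines one index on each side, and these two indices have the same $\mathsf X$-vertex and the same $\mathsf Y$-vertex. That is a collision. Hence $G$ is $H$-free.

\emph{The protocol.} Alice simulates her hub and the $\mathsf X$-, $\mathsf A$- and $\mathsf U$-vertices. Bob simulates his hub and the $\mathsf Y$-, $\mathsf B$- and $\mathsf U'$-vertices. Both simulate the $\mathsf W$-vertices, using public coins. Each attached cycle is simulated along with its point of attachment. Each player knows the neighbors of all vertices that he or she simulates.

In each round, the only messages Alice lacks are those of the $\mathsf U'$-vertices, and the only messages Bob lacks are those of the $\mathsf U$-vertices. In the broadcast model these amount to $O(N^{1/k}\log N)$ bits. At the end, the players tell each other whether any vertex rejected. After a constant number of repetitions, an $R$-round tester solves the collision problem with $O((R+1)N^{1/k}\log N)$ bits. Therefore $R+1=\Omega(N^{1/12-1/k}/\log N)$.
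\end{proof}

\subsection{Discussion: Communication Complexity and Distributed Testing}

For majority circuits on $N$ inputs, the classical lower bound on the number of wires is $N^{1+2^{-\Theta(\mathrm{depth})}}$~\cite{IPS}. We know of no polynomial-time function that has been proved to need $N^{1+c}$ wires with $c>0$ independent of the depth. We expect the hypothesis of Theorem~\ref{thm:barrier} to be false for large cliques. The theorem says that one must refute it in order to prove any lower bound that grows with $n$, by communication complexity or by any other method.

The reduction in Theorem~\ref{thm:broadcast} shows where the two models part. Edge-disjoint copies that involve both players must cross between them on many different edges. Under broadcast those edges can all repeat a few messages. In CONGEST each of them carries its own.

\section{Summary}

We showed that $K_5$-freeness has a constant-round tester. The reason applies to every connected $H$: a network that is far from $H$-free either exposes a copy to random guessing, or has enough spare bandwidth to run a parallel computation on a sample of its edges. Table~\ref{tbl:summary} lists the resulting bounds.

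\begin{table}[h]
\centering
\begin{tabular}{|l||c|c|}
\hline
Problem & Previously~\cite{FGoO} & This paper\\ \hline\hline
$K_5$, CONGEST & $O(m^{1/6})$ & $O(1)$\\ \hline
$K_6$, CONGEST & $O(m^{1/4})$ & $O(m^{1/25+\eta})$\\ \hline
$K_s$, $s\ge6$, CONGEST & $O(m^{1/2-1/(s-2)})$ & $O(m^{\rho_s+\eta})$\\ \hline
Any connected $H$, CONGEST & & $\omega(1)$ implies circuit lower bounds\\ \hline
Some connected $H$, broadcast & & $\Omega(n^{1/12-\eta})$\\ \hline
\end{tabular}
\caption{Rounds for testing subgraph-freeness, for constant $\eps$ and any constant $\eta>0$.}
\label{tbl:summary}
\end{table}

Several questions remain. We do not know whether $K_6$-freeness has a constant-round tester. Our two search strategies miss only the centers of degree between roughly $M^{2/5}$ and $M^{1/2}$, and by Theorem~\ref{thm:sim} it would be enough to close this gap on a parallel machine. It would also be good to test $K_5$-freeness in $O(1/\eps)$ rounds, as is possible for the other connected five-vertex graphs, and to prove a broadcast lower bound for a clique.

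\end{document}
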